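\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{eucal}
\newcommand{\sSets}{\mathbf{sSets}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\hC}{\widehat{\mathcal{C}}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Hom}{\mathrm{Hom}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{propositiona}[theorema]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Left fibrations and the Sullivan conjecture}
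\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Sullivan conjecture for $\infty$-categories: in the $\infty$-category presented by a finite-dimensional simplicial set, every homotopy-coherent action of a finite group on an object is trivial, in an essentially unique way. For $\infty$-groupoids this is Miller's theorem. In general the automorphism spaces involved have infinite-dimensional classifying spaces. We control them by a splitting theorem for all spaces obtained from a point by iterated homotopy colimits of bounded dimension. That theorem also shows that the Morava $K$-theories of large height of such a space are determined by its homology, and that homotopy colimits of bounded dimension do not suffice to construct all finite complexes.
\end{abstract}

\maketitle

\section{Introduction and main results}

A simplicial set $X$ presents a simplicial category $w_!X$, denoted $\mathfrak{C}[X]$ in \cite{htt}. Its vertices are the objects, its edges generate the morphisms, and its higher simplices impose relations and coherences between them. We write $X \to \C(X)$ for a categorical equivalence to a quasi-category, so that $\C(X)(a,b) \simeq w_!X(a,b)$. The dimension of $X$ counts the levels of coherence in the presentation. Every small $\infty$-category is of the form $\C(X)$. We ask which phenomena can occur when the dimension is bounded, while the number of objects, generators and relations is not.

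By Lurie's theorem \cite{htt}, given a simpler proof by Heuts and Moerdijk \cite{hm}, straightening is a Quillen equivalence
\[
\xymatrix{
r_!: \sSets/X \ar@<.5ex>[r] & \sSets^{w_!X}: r^*. \ar@<.5ex>[l]
}
\]
Thus left fibrations over $X$ correspond to \emph{diagrams} on $X$, that is, to functors from $\C(X)$ to the $\infty$-category of spaces. A functor $f: \C(Y) \to \C(X)$ gives a restriction functor $f^*$ on diagrams, whose left adjoint $f_!$ is homotopy left Kan extension. For $X = \Delta^0$ the latter is the homotopy colimit.

Fix $d \geq 1$. We call a diagram \emph{$d$-constructible} if it is obtained from the constant diagram $*$ by finitely many operations $f^*$ and $f_!$, where all the indexing simplicial sets have dimension at most $d$. A space is $d$-constructible if it is so as a diagram on $\Delta^0$. If $X$ has dimension at most $d$, then the mapping spaces
\[
w_!X(a,b) \simeq b^*a_!(*)
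\]
are $d$-constructible. So are the values of $r_!(f) \simeq f_!(*)$ for a map $f: Y \to X$ with $\dim Y \leq d$. These spaces are usually infinite-dimensional: for $d \geq 2$ they include the loop spaces of all $d$-dimensional complexes. Nevertheless, they satisfy the following restriction.

\begin{theorema}\label{thm:split}
Let $R$ be a connective $\mathbb{E}_1$-ring spectrum with $\pi_0R = \F_p$ and $\pi_iR = 0$ for $0<i<d$. If $E$ is a $d$-constructible space, then the $R$-module $R \wedge E_+$ is a sum of suspensions of $R$.
\end{theorema}

\begin{propositiona}\label{prop:steenrod}
Let $E$ be a $d$-constructible space, let $p$ be a prime and suppose that $2p^n-2 \geq d$.
\begin{itemize}
\item[(i)] The Atiyah--Hirzebruch spectral sequence for the Morava $K$-theory $K(n)_*E$ collapses, and the Milnor primitive $Q_n$ acts as zero on $H^*(E;\F_p)$.
\item[(ii)] Every Steenrod operation of degree greater than $p^n m$ vanishes on $H^m(E;\F_p)$.
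\end{itemize}
\end{propositiona}

The operation $Q_n$ is nonzero on the $2p^n$-skeleton of $B\Z/p$. This complex is therefore $2p^n$-constructible but not $(2p^n-2)$-constructible. So for no $d$ are all finite complexes $d$-constructible. They can all be built by homotopy pushouts, of course, but the attaching maps themselves require homotopy colimits of unbounded dimension.

\begin{remark}
For a finite complex $E$ and $n$ large compared to $\dim E$, the collapse in (i) is a familiar observation (cf.\ \cite{ravenel}). The bound above does not involve $\dim E$. Theorem \ref{thm:split} is in the spirit of Franke's algebraicity conjecture \cite{franke}, proved by Patchkoria and Pstr\k{a}gowski \cite{pp}, which compares higher homotopy categories of modules over suitably sparse ring spectra with algebraic ones. Our argument is direct, and assumes nothing about the homotopy of $R$ in degrees $\geq d$.
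\end{remark}

Call a space $Y$ \emph{null} if the inclusion of the constant maps $Y \to \Map(BG,Y)$ is a weak equivalence for every locally finite group $G$. The Sullivan conjecture, proved by Miller \cite{miller}, says that finite-dimensional complexes are null. We write $\Z_\infty$ for the integral completion of Bousfield and Kan \cite{bk}. Here is the main result of the paper.

\begin{theorema}\label{thm:main}
Let $X$ be a finite-dimensional simplicial set, let $\mathcal{D}$ be either $\C(X)$ or its idempotent completion, and let $G$ be a locally finite group.
\begin{itemize}
\item[(i)] For every object $x$ of $\mathcal{D}$ the space $B\Aut(x)$ is null. Equivalently, the functor $\mathcal{D} \to \Fun(BG,\mathcal{D})$ is an equivalence on maximal Kan complexes.
\item[(ii)] If $E$ is a component of a mapping space of $\mathcal{D}$, then $\Z_\infty E$ is null. If all these components are nilpotent, then $\mathcal{D} \to \Fun(BG,\mathcal{D})$ is an equivalence of $\infty$-categories.
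\end{itemize}
\end{theorema}

Part (i) holds in every compact $\infty$-category, since these are the retracts of the $\C(X)$ with $X$ finite. It also holds in every localization of $\C(X)$, because an edge can be inverted by attaching two edges and two $2$-simplices. Inverting all edges recovers Miller's theorem, whose algebraic part we use in the proof. It follows from (i) that no $\infty$-category in which a finite group acts nontrivially on an object, such as that of finite spaces or of finite spectra, occurs as a subcategory of a finite-dimensional one. In particular, Higman's theorem \cite{higman} that recursively presented groups embed in finitely presented ones has no analogue for $\infty$-categories.

\begin{remark}
The space $B\Aut(x)$ need not be finite-dimensional, even if $X$ is finite. Let $X$ consist of edges $s: x \to y$ and $r: y \to x$, a $2$-simplex expressing $rs \simeq \mathrm{id}_x$, and a copy of $\Delta^3/\partial\Delta^3$ at $y$. The last generates a monoid $JS^2 \simeq \Omega S^3$. Morphisms from $x$ to $x$ are words in the blocks $rgs$ with $g \in JS^2$, so $w_!X(x,x)$ is equivalent to the James construction on $\Omega S^3$. Hence
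\[
B\Aut(x) \simeq \Sigma\Omega S^3 \simeq S^3 \vee S^5 \vee S^7 \vee \cdots.
\]
\end{remark}

\begin{remark}
Part (i) has no hypothesis on fundamental groups, but part (ii) falls short of the analogous statement for mapping spaces. We do not know whether a non-nilpotent $E$ is itself null.
\end{remark}

Fix a prime $p$. An unstable module $M$ over the mod $p$ Steenrod algebra is \emph{tame} if for each $m$ there is an $N$ such that all operations of degree greater than $N$ vanish on $M^m$. A space is \emph{tame at $p$} if its mod $p$ cohomology is tame. Constructible spaces are tame by Proposition \ref{prop:steenrod}, whereas $B\Z/p$ is not. In Section \ref{sec:proof} we derive Theorem \ref{thm:main} from this and the next two propositions.

\begin{propositiona}\label{prop:aut}
In the situation of Theorem \ref{thm:main}, every connected covering space of $B\Aut(x)$ is tame at every prime.
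\end{propositiona}

\begin{propositiona}\label{prop:null}
If a connected space $E$ is tame at $p$, then $\Z_\infty E \to \Map(B\Z/p,\Z_\infty E)$ is a weak equivalence.
\end{propositiona}

Proposition \ref{prop:aut} is proved by exhibiting $B\Aut(x)$ inside a left fibration over $X$. This is a homotopical version of a device from semigroup theory, the free action of the group of units of a monoid on its Sch\"utzenberger graph (see \cite{gk}). Proposition \ref{prop:null} is a variant of a theorem of Lannes and Schwartz \cite{ls} on nilpotent spaces of finite type with locally finite cohomology. Our spaces need not be of finite type, and the uniformity in the definition of tameness takes the place of that hypothesis.

\section{Filtered free modules}
\label{sec:filtered}

This section contains the construction behind Theorem \ref{thm:split}. We begin with a standard piece of obstruction theory.

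\begin{lemma}\label{lem:lift}
Let $\rho: \G \to \M$ be an essentially surjective functor of $\infty$-categories. Suppose that the maps it induces on mapping spaces have nonempty $(d-1)$-connected homotopy fibres. Then for simplicial sets $K \subseteq L$ with $\dim L \leq d+1$, the functor
\[
\Fun(L,\G) \longrightarrow \Fun(K,\G) \times^h_{\Fun(K,\M)} \Fun(L,\M)
\]
is essentially surjective.
\end{lemma}
\begin{proof}
Both hypothesis and conclusion are invariant under equivalence. We may thus take $\rho$ to be the homotopy-coherent nerve of a fibration between fibrant simplicial categories. It then suffices to show that $\rho$ has the right lifting property with respect to $\partial\Delta^n \to \Delta^n$ for $n \leq d+1$. For $n=0$ this holds because an essentially surjective fibration is surjective on objects. For $n \geq 1$, the simplicial category $w_!\Delta^n$ is obtained from $w_!\partial\Delta^n$ by freely attaching the cube $w_!\Delta^n(0,n) = (\Delta^1)^{n-1}$ along its boundary. A Kan fibration with nonempty $(d-1)$-connected fibres has the right lifting property with respect to this boundary inclusion when $n-1 \leq d$.
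\end{proof}

Let $R$ be as in Theorem \ref{thm:split} and write $H = H\F_p$, so that there is a ring map $R \to H$ whose fibre $I$ is $d$-connective. Let $\M$ be the $\infty$-category of connective $H$-modules. Consider sequences of left $R$-modules
\[
M = (M^0 \longleftarrow M^1 \longleftarrow M^2 \longleftarrow \cdots).
\]
For $j \geq 0$, let $R\langle j \rangle$ be the sequence which is constant with value $\Sigma^jR$ in positions $0, \ldots, j$ and zero afterwards. It is a left Kan extension from position $j$, so
\[
\Map(R\langle j \rangle, M) \simeq \Omega^\infty\Sigma^{-j}M^j.
\]
Let $\G$ be the full subcategory of sequences which are sums of copies of the $R\langle j \rangle$, with $j \geq 0$ varying. Define
\[
U(M) = M^0, \qquad \rho(M) = H \otimes_R M^0.
\]
The functor $U$ takes $\G$ to sums of suspensions of $R$, and $\rho$ takes it to $\M$.

\begin{lemma}\label{lem:rho}
The functor $\rho: \G \to \M$ satisfies the hypotheses of Lemma \ref{lem:lift}.
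\end{lemma}
\begin{proof}
It is essentially surjective since a connective $H$-module is a sum of copies of the $\Sigma^jH$ with $j \geq 0$. Let $M$ and $N = \bigoplus_\alpha R\langle i_\alpha \rangle$ be objects of $\G$. The map $\Map(M,N) \to \Map(\rho M,\rho N)$ is a product, over the summands $R\langle j \rangle$ of $M$, of the maps
\[
\Omega^\infty \bigoplus_{i_\alpha \geq j} \Sigma^{i_\alpha - j}R \longrightarrow \Omega^\infty \bigoplus_{\alpha} \Sigma^{i_\alpha-j}H.
\]
The summands with $i_\alpha<j$ do not contribute to the target. Hence this map is surjective on components, with homotopy fibres equivalent to $\Omega^\infty\bigoplus_{i_\alpha \geq j}\Sigma^{i_\alpha-j}I$. These are $(d-1)$-connected, and so are products of such spaces.
\end{proof}

\section{Review of some known results}
\label{sec:review}

We collect the results that we quote. The first is contained in Propositions 3.3.1.3 and 4.1.2.15 of \cite{htt}.

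\begin{proposition}\label{prop:pullback}
The pullback of a categorical equivalence along a left or right fibration is a categorical equivalence. The pullback of a right anodyne map along a left fibration is a weak homotopy equivalence.
\end{proposition}

We will apply Theorem \ref{thm:split} to two families of rings. Connective Morava $K$-theory $k(n)$, with $\pi_*k(n) = \F_p[v_n]$ and $|v_n| = 2p^n-2$, admits an $\mathbb{E}_1$-structure \cite{angeltveit}. The other family consists of Mahowald's Thom spectra $y(n)$ of the loop maps $\Omega J_{p^n-1}S^2 \to \Omega^2S^3$ (see \cite{mahowald} and \cite[Section 3]{mrs}). Let $B_n$ be the subalgebra of the dual Steenrod algebra $A_*$ generated by the elements of degree at most $2p^n-2$. In Milnor's notation \cite{milnor},
\[
B_n = \F_p[\xi_1,\ldots,\xi_n] \otimes \Lambda(\tau_0,\ldots,\tau_{n-1}),
\]
where the exterior factor is omitted for $p=2$. It is stable under conjugation.

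\begin{proposition}\label{prop:yn}
For $n \geq 1$, the spectrum $y(n)$ is a connective $\mathbb{E}_1$-ring with $\pi_0y(n) = \F_p$. The map $y(n) \to H$ identifies $H_*y(n)$ with $B_n$.
\end{proposition}

Since $A_*/B_n$ begins in degree $2p^n-1$, the Hurewicz theorem gives $\pi_iy(n) = 0$ for $0<i<2p^n-2$.

Next we recall the two steps of Miller's proof of the Sullivan conjecture for nilpotent spaces \cite{miller}. Let $\mathbf{CA}$ be the category of connected unstable coalgebras without counit over the mod $p$ Steenrod algebra. For a positively graded vector space $V$, put $\Gamma V = \widetilde{H}_*(\prod_i K(V_i,i);\F_p)$. The functor $\Gamma$ is right adjoint to the forgetful functor on $\mathbf{CA}$, and so gives a cosimplicial resolution $\Gamma^{\bullet+1}C$ of every object $C$. With $W_t = \widetilde{H}_*(\Sigma^tB\Z/p;\F_p)$, define
\[
\Ext^s(W_t,C) = \pi^s\Hom_{\mathbf{CA}}(W_t,\Gamma^{\bullet+1}C).
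\]
These are abelian groups for $t \geq 1$. For $s=t=0$ we get the pointed set $\Hom_{\mathbf{CA}}(W_0,C)$. No finite type hypothesis is needed in the following.

\begin{proposition}[Miller]\label{prop:miller}
\leavevmode
\begin{itemize}
\item[(a)] Let $Y$ be a connected nilpotent space. If $\Ext^s(W_t,\widetilde{H}_*(Y;\F_p))$ is trivial for all $t \geq s \geq 0$, then $\Map_*(B\Z/p,Y)$ is weakly contractible.
\item[(b)] If $C \in \mathbf{CA}$ is zero in all large degrees, then $\Ext^s(W_t,C)$ is trivial for all $t \geq s \geq 0$.
\end{itemize}
\end{proposition}

The next result is due to Hopkins \cite{hopkins} and Goerss \cite[Theorem 1.1]{goerss}; see also \cite{eldred}. Here $[n]$ is regarded as a discrete space, so that the join $E * [n]$ is equivalent to a wedge of $n$ copies of $\Sigma E$.

\begin{proposition}\label{prop:join}
For a connected space $E$ there is a weak equivalence $\Z_\infty E \simeq \mathrm{holim}_{[n] \in \mathbf{\Delta}}\, E*[n]$.
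\end{proposition}

The last reduction is also known (see \cite[Section 9]{miller}). We recall the argument.

\begin{lemma}\label{lem:primes}
If $Y \to \Map(B\Z/p,Y)$ is a weak equivalence for every prime $p$, then $Y$ is null.
\end{lemma}
\begin{proof}
Consider the class of spaces $W$ for which $Y \to \Map(W,Y)$ is a weak equivalence. It is closed under homotopy colimits over weakly contractible categories. It also contains the total space of any fibration whose base and fibres lie in it. So it contains $BG$ for all finite $p$-groups $G$. If $G$ is finite but not of prime power order, let $\mathcal{E}$ be the universal $G$-complex for the family of proper subgroups. Then $BG \simeq \mathcal{E}_{hG}$ is a homotopy colimit of classifying spaces of proper subgroups, over an orbit category whose nerve is equivalent to $\mathcal{E}/G$. This space is simply connected because $G$ is generated by its Sylow subgroups. It is acyclic by the transfer, since $\mathcal{E}/P$ is contractible for each Sylow subgroup $P$. Induction on the order now covers all finite groups, and filtered colimits cover the locally finite ones.
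\end{proof}

\section{Constructible spaces}
\label{sec:constructible}

We now prove Theorem \ref{thm:split} and Proposition \ref{prop:steenrod}. For any $\infty$-category $\mathcal{D}$ we identify $\Fun(X,\mathcal{D})$ with the equivalent $\infty$-category $\Fun(\C(X),\mathcal{D})$.

\begin{proof}[Proof of Theorem \ref{thm:split}]
Call a diagram $F$ on $X$ \emph{split} if there is a functor $\widetilde{F}: X \to \G$ with $R \wedge F_+ \simeq U\widetilde{F}$. The constant diagram $*$ is split, by the constant functor at $R\langle 0 \rangle$, and restrictions of split diagrams are split. It remains to show that $f_!F$ is split whenever $F$ is a split diagram on $Y$ and $f: \C(Y) \to \C(X)$ is a functor, with $X$ and $Y$ of dimension at most $d$.

Put $N = R \wedge (f_!F)_+$, so that $N \simeq f_!U\widetilde{F}$. By Lemmas \ref{lem:lift} and \ref{lem:rho}, there exist a functor $\widetilde{N}: X \to \G$ and an equivalence
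\[
\varphi: H \otimes_R N \longrightarrow \rho\widetilde{N}.
\]
The functor $H \otimes_R -$ preserves colimits and hence commutes with $f_!$. Thus the source of $\varphi$ is $f_!\rho\widetilde{F}$, and $\varphi$ is adjoint to a map $\rho\widetilde{F} \to \rho f^*\widetilde{N}$. This map is a functor $Y \times \Delta^1 \to \M$ with a given lift to $\G$ on $Y \times \partial\Delta^1$. As $Y \times \Delta^1$ has dimension at most $d+1$, the same lemmas lift it to a map $\widetilde{F} \to f^*\widetilde{N}$. Applying $U$ and taking the adjoint gives
\[
\theta: N \longrightarrow U\widetilde{N} \qquad \text{with} \qquad H \otimes_R \theta \simeq \varphi.
\]
At each vertex of $X$, the cofibre of $\theta$ is therefore a connective $R$-module $C$ with $H \otimes_R C = 0$. Since $\pi_0R = \F_p$, the functor $H \otimes_R -$ preserves the lowest nonzero homotopy group of a connective module. So $C=0$ and $\theta$ is an equivalence.
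\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:steenrod}]
Theorem \ref{thm:split} applies to both $R=k(n)$ and $R=y(n)$, and shows that $R_*E \to H_*E$ is surjective. For $R=k(n)$ this says that the bottom row of the Atiyah--Hirzebruch spectral sequence consists of permanent cycles. As the differentials are $v_n$-linear, the spectral sequences for $k(n)$ and $K(n)$ collapse.

Now take $R=y(n)$. The coaction on $H_*E$ is the map
\[
\psi: \pi_*(H \wedge E_+) \longrightarrow \pi_*(H \wedge H \wedge E_+) \cong A_* \otimes H_*E
\]
which inserts the unit in the middle factor. Every class $z$ lifts to $\pi_*(R \wedge E_+)$. Hence $\psi(z)$ lifts to
\[
\pi_*(R \wedge H \wedge E_+) \cong \pi_*(R \wedge H) \otimes H_*E.
\]
By Proposition \ref{prop:yn} it follows that $\psi(H_*E) \subseteq B_n \otimes H_*E$. So the elements of the Milnor basis dual to monomials outside $B_n$ act as zero on $H^*E$. This includes $Q_n$, which completes (i).

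Consider the basis element dual to a monomial $\prod\tau_i^{\varepsilon_i}\prod\xi_i^{r_i}$ in $B_n$. Its excess is $e = \sum\varepsilon_i + 2\sum r_i$ for odd $p$, and $e = \sum r_i$ for $p=2$ \cite{kraines}. It acts as zero on $H^mE$ unless $e \leq m$. For odd $p$ we have $|\tau_i| \leq p^n$ for $i<n$ and $|\xi_i| \leq 2p^n$ for $i \leq n$. For $p=2$ we have $|\xi_i| \leq 2^n$ for $i \leq n$. In both cases the degree of the operation is at most $p^ne$, which proves (ii).
\end{proof}

\section{Proof of Proposition \ref{prop:aut}}

Fix a prime $p$ and take all cohomology with coefficients in $\F_p$. We first show that tameness passes from the fibres of a left fibration to suitable parts of its total space. We then find $B\Aut(x)$ among such parts.

\begin{lemma}\label{lem:ext}
Submodules, quotients and extensions of tame unstable modules are tame.
\end{lemma}
\begin{proof}
Only extensions need an argument. Let $M' \subseteq M$ be unstable modules with $M'$ and $M/M'$ tame, and fix $m$. Choose $t \geq m$ such that the submodule generated by $(M/M')^m$ vanishes in degrees above $t$. Let $u \in M^m$ and let $\theta$ be a monomial in the generators $\beta, P^i$ (or $Sq^i$) such that $\theta u$ is nonzero of degree greater than $t$. Write $\theta = \theta_2\theta_1$, where $\theta_1$ is the shortest right factor with $|\theta_1u|>t$. Then $\theta_1u \in M'$. By instability, a single generator raises a degree $s$ to at most $ps+1$, so $|\theta_1u| \leq pt+1$. Tameness of $M'$ now bounds $|\theta_2|$, and hence $|\theta|$, independently of $u$.
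\end{proof}

A \emph{sieve} in a simplicial set $P$ is a full simplicial subset $S$ such that every edge ending in $S$ also starts in $S$. The inclusion of a sieve is a pullback of $\{0\} \to \Delta^1$ and thus a right fibration.

\begin{lemma}\label{lem:sieve}
Let $P \to X$ be a left fibration over a finite-dimensional simplicial set and let $S \subseteq P$ be a sieve. Suppose there is a constant $c$ such that, for all $m$ and all vertices $y$ of $X$, the operations of degree greater than $cm$ vanish on $H^m(S_y)$. Then $S$ is tame at $p$.
\end{lemma}
\begin{proof}
For a left fibration $Q \to \Delta^j$ and $K \subseteq \Delta^j$, write $Q_K$ for the preimage of $K$. We claim that
\begin{equation}\label{eq:cell}
Q/Q_{\partial\Delta^j} \simeq \Sigma^j(Q_{\{0\}})_+.
\end{equation}
This is clear for $j=0$. For $j>0$ the inclusion $Q_{\Lambda^j_j} \to Q$ is a weak equivalence by Proposition \ref{prop:pullback}. Hence $Q/Q_{\partial\Delta^j}$ is the suspension of
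\[
Q_{\partial\Delta^j}/Q_{\Lambda^j_j} = Q_{\Delta^{j-1}}/Q_{\partial\Delta^{j-1}},
\]
where $\Delta^{j-1}$ is the face opposite $j$. The claim follows by induction.

Let $S^{(j)} \subseteq S$ be the preimage of the $j$-skeleton of $X$. Then $S^{(j)}/S^{(j-1)}$ is the wedge of the quotients $S_\sigma/S_{\partial\sigma}$ over the nondegenerate $j$-simplices $\sigma$ of $X$. Here the subscripts denote pullback to $\Delta^j$ and to $\partial\Delta^j$. The last fibre $P_{\sigma(j)}$ is weakly equivalent to $P_\sigma$, again by Proposition \ref{prop:pullback}, and $S_{\sigma(j)}$ is a union of components of this Kan complex. Let $Q$ be the corresponding union of components of $P_\sigma$. It is a left fibration over $\Delta^j$. Every vertex of $Q$ admits an edge to a vertex of $S_{\sigma(j)}$, so $Q \subseteq S_\sigma$. Conversely, every simplex of $S_\sigma$ not in $S_{\partial\sigma}$ has a vertex over $j$ and therefore lies in $Q$. By \eqref{eq:cell},
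\[
S_\sigma/S_{\partial\sigma} = Q/Q_{\partial\Delta^j} \simeq \Sigma^j(Q_{\{0\}})_+,
\]
and $Q_{\{0\}}$ is a union of components of $S_{\sigma(0)}$. Since $c$ does not depend on $\sigma$, the module $H^*(S^{(j)},S^{(j-1)})$ is tame. The filtration is finite, so the long exact sequences and Lemma \ref{lem:ext} finish the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:aut}]
Write $\C = \C(X)$, regarded as a full subcategory of its idempotent completion $\hC$, and let $x$ be an object of $\hC$. A connected covering space of $B\Aut(x)$ has the form $B=BK$, where $K \subseteq \Aut(x)$ is the union of the components belonging to a subgroup of $\pi_0\Aut(x)$. Using the map $B \to \hC$, form the comma category
\[
P = B \times_{\hC} \Fun(\Delta^1,\hC) \times_{\hC} \C.
\]
An object of $P$ is a point of $B$ together with a morphism from its image to an object of $\C$. The projection $P \to B$ is a cartesian fibration and $P \to \C$ is a cocartesian fibration \cite[Corollary 2.4.7.12]{htt}. The fibre of the latter over $y$ is a Kan complex, namely the homotopy orbit space $\hC(x,y)_{hK}$ for the action by precomposition. So $P \to \C$ is a left fibration. Let $S \subseteq P$ be the full subcategory on those morphisms which have a left inverse up to homotopy. If a composite $gf$ has a left inverse then so does $f$, so $S$ is a sieve.

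We first show that $S \to B$ is a weak homotopy equivalence. As $B$ is a Kan complex and $S$ is closed under equivalences in $P$, this map is a cartesian fibration. By Quillen's Theorem A it suffices to show that its fibre is weakly contractible. Let $\widehat{T}$ be the full subcategory of $x/\hC$ on the morphisms with a left inverse. The fibre in question is the full subcategory $T \subseteq \widehat{T}$ on those with target in $\C$. Every object of $\hC$ is a retract of an object of $\C$, and hence every $t \in \widehat{T}$ is a retract in $\widehat{T}$ of some $t' \in T$. The comma category $T/t$ is then a retract up to homotopy of $T/t'$, which has a final object. So $T \to \widehat{T}$ is a weak homotopy equivalence, by Theorem A of Quillen once more. Finally, $\widehat{T}$ has the initial object $\mathrm{id}_x$.

Next we bound the operations on the fibres $S_y$. Let $f: x \to y$ have a left inverse $r$. Composition with $r$ is a $K$-equivariant map $\hC(x,y) \to \hC(x,x)$. Let $Z$ be the preimage of $K$. It is a $K$-invariant union of components containing $f$, and all its points have left inverses. Thus $Z_{hK}$ is a union of components of $S_y$, including that of $f$. The equivariant map $Z \to K$ trivializes the principal fibration $Z \to Z_{hK}$, which therefore has a section. Moreover, if $x$ is a retract of $x' \in \C$, then $\hC(x,y)$ is a retract of $w_!X(x',y)$. It follows that the cohomology of each component of $S_y$ is a retract of $H^*(w_!X(x',y))$ as a module over the Steenrod algebra. Choose $n \geq 1$ with $2p^n-2 \geq \dim X$. By Proposition \ref{prop:steenrod}, all operations of degree greater than $p^nm$ vanish on $H^m(S_y)$, for every $y$.

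Now pull back along $X \to \C$. Lemma \ref{lem:sieve} shows that $S \times_\C X$ is tame at $p$. Applying Proposition \ref{prop:pullback} to the left fibration $P \to \C$ and then to the right fibration $S \to P$, we see that $S \times_\C X \to S$ is a categorical equivalence. Hence $B \simeq S \simeq S \times_\C X$ is tame at $p$.
\end{proof}

\section{Proof of Proposition \ref{prop:null}}

We first treat suspensions, whose homology coalgebras can be approximated by bounded ones.

\begin{lemma}\label{lem:susp}
If $Y$ is the suspension of a connected space and is tame at $p$, then $\Map_*(B\Z/p,Y)$ is weakly contractible.
\end{lemma}
\begin{proof}
Let $C = \widetilde{H}_*(Y;\F_p)$, with its right action of the Steenrod algebra. For $m \geq 0$ let $D_m \subseteq C$ be the submodule spanned by the homogeneous classes $z$ such that $z\theta=0$ whenever $|z|-|\theta| \leq m$. These submodules decrease with $m$. Taking $\theta=1$ shows that $D_m$ vanishes in degrees $\leq m$. By tameness and duality, $D_m$ contains all classes of sufficiently large degree. The coproduct of $C$ is zero, so $C_{(m)} = C/D_m$ is again an object of $\mathbf{CA}$. It is zero in large degrees, and $C \to C_{(m)}$ is an isomorphism in degrees $\leq m$.

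The functor $\Gamma$ preserves surjections of graded vector spaces. It also preserves those surjections which are isomorphisms in degrees $\leq m$. Hence, in each degree, $\{\Gamma^sC_{(m)}\}_m$ is a tower of surjections which is eventually constant with value $\Gamma^sC$. Since $\Hom_{\mathbf{CA}}(W_t,\Gamma^{s+1}C)$ is the set of graded linear maps $W_t \to \Gamma^sC$, the cosimplicial object computing $\Ext^*(W_t,C)$ is the limit of a tower of surjections between those computing $\Ext^*(W_t,C_{(m)})$. For $t \geq 1$ we obtain exact sequences
\[
0 \to {\varprojlim_m}^1\, \Ext^{s-1}(W_t,C_{(m)}) \to \Ext^s(W_t,C) \to \varprojlim_m \Ext^s(W_t,C_{(m)}) \to 0.
\]
The outer terms vanish for $t \geq s$ by Proposition \ref{prop:miller}(b). Likewise, the set $\Hom_{\mathbf{CA}}(W_0,C) = \varprojlim_m\Hom_{\mathbf{CA}}(W_0,C_{(m)})$ is a point. As $Y$ is simply connected, Proposition \ref{prop:miller}(a) applies.
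\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:null}]
A finite wedge of copies of $\Sigma E$ is tame at $p$ and is the suspension of a connected space. By Lemma \ref{lem:susp}, the map $Y \to \Map(B\Z/p,Y)$ is thus a weak equivalence for each of the spaces $Y = E*[n]$. This property is preserved by homotopy limits, so it holds for $\Z_\infty E$ by Proposition \ref{prop:join}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
\label{sec:proof}

For (i), put $B = B\Aut(x)$ and fix a prime $p$. We claim that every pointed map $B\Z/p \to B$ is trivial on fundamental groups. Otherwise it would lift to the covering space $B'$ corresponding to its image $\Z/p \subseteq \pi_1B$, and the composite
\[
B\Z/p \longrightarrow B' \longrightarrow K(\pi_1B',1)
\]
would be an equivalence. Then $H^*(B\Z/p;\F_p)$ would be a quotient of $H^*(B';\F_p)$, which is tame by Proposition \ref{prop:aut}. This is impossible, as every $Q_n$ is nonzero on $H^1(B\Z/p;\F_p)$.

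It follows that $\Map_*(B\Z/p,B) \simeq \Map_*(B\Z/p,\widetilde{B})$, where $\widetilde{B}$ is the universal cover. The space $\widetilde{B}$ is tame by Proposition \ref{prop:aut}, and $\widetilde{B} \simeq \Z_\infty\widetilde{B}$ because it is simply connected. So these mapping spaces are weakly contractible by Proposition \ref{prop:null}. As $p$ was arbitrary, $B$ is null by Lemma \ref{lem:primes}. The second formulation of (i) follows because the maximal Kan complex $\mathcal{D}^\simeq$ is a disjoint union of spaces $B\Aut(x)$, while that of $\Fun(BG,\mathcal{D})$ is $\Map(BG,\mathcal{D}^\simeq)$.

For (ii), a mapping space of $\mathcal{D}$ is a retract of one of $w_!X$. Its components $E$ are therefore tame at every prime, by Proposition \ref{prop:steenrod}. Proposition \ref{prop:null} and Lemma \ref{lem:primes} show that $\Z_\infty E$ is null. If $E$ is nilpotent, then $E \simeq \Z_\infty E$ \cite{bk}. The space of maps between the constant functors at $x$ and $y$ in $\Fun(BG,\mathcal{D})$ is $\Map(BG,\mathcal{D}(x,y))$. So if all components are nilpotent, then $\mathcal{D} \to \Fun(BG,\mathcal{D})$ is fully faithful. It is essentially surjective by (i). This proves Theorem \ref{thm:main}.

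As for spaces \cite{mn}, the Sullivan conjecture yields a theorem in the style of Serre's on the non-vanishing of homotopy groups.

\begin{corollary}
In the situation of Theorem \ref{thm:main}, suppose that $\Aut(x)$ has only finitely many nonzero homotopy groups. Then $\pi_0\Aut(x)$ is torsion-free and $\pi_i\Aut(x)$ is a rational vector space for all $i \geq 1$.
\end{corollary}
\begin{proof}
We show by induction on $m$ that a connected null space $B$ with $\pi_iB=0$ for $i>m$ has torsion-free fundamental group and rational higher homotopy groups. This is clear for $m=1$. Let $m \geq 2$ and put $\pi = \pi_mB$. Loop spaces and covering spaces of null spaces are null, so $K(\pi,2)$ is null. Thus $H^1(B\Z/p;\pi)$ and $H^2(B\Z/p;\pi)$ vanish for all $p$, which means that $\pi$ is rational. Every map from $B\Z/p$ to the Postnikov section $P_{m-1}B$ then lifts to $B$. Since $\Map_*(B\Z/p,K(\pi,m))$ is weakly contractible, so is $\Map_*(B\Z/p,P_{m-1}B)$. By Lemma \ref{lem:primes}, the inductive hypothesis applies to $P_{m-1}B$.
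\end{proof}

\end{document}
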